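\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Wo}{\mathring{W}^m_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the solvability of the Dirichlet problem with Besov data
for higher order elliptic systems with rough coefficients%
\thanks{2020 {\it Math Subject Classification.} Primary: 35J58. Secondary: 35B65, 46E35.
\newline {\it Key words}: higher order elliptic systems, Lipschitz domains,
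mean oscillations, weighted Sobolev spaces, Besov spaces.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Maz'ya, Mitrea and Shaposhnikova, the Dirichlet problem with
data in $\dot B^{m-1+s}_p$ is uniquely solvable for an elliptic system of
order $2m$ in a Lipschitz domain, provided the coefficients and the unit normal
have small mean oscillations at small scales. We derive this theorem from one
$L_2$-approximation property of solutions, without Green's matrices, singular
integrals, or any change of variables flattening the domain of the equation.

The argument also improves the theorem: for every $m$, it allows oscillations
of the order $\min\{1/p,\,1-1/p,\,s,\,1-s\}$.
\end{abstract}

\section{Introduction}

An elliptic boundary value problem whose coefficients are nearly constant and
whose boundary is nearly flat should behave like the model problem in a
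half-space. V.\,Maz'ya, M.\,Mitrea and T.\,Shaposhnikova \cite{MMS1},
\cite{MMS2} gave this principle a quantitative form for systems of arbitrary
order, with nearness measured by mean oscillations. The purpose of this paper
is to prove their theorem by elementary means. We begin by describing the setting.

Let $\Omega\subset\RR^n$, $n\geq2$, be a bounded Lipschitz domain with Lipschitz
constant $M$, outward unit normal $\nu$ and surface measure $\sigma$. For
$\CC^l$-valued functions $U$ consider the problem
\begin{equation}\label{DP}
\left\{\begin{array}{ll}
\displaystyle \cL U:=(-1)^m\sum_{|\alpha|=|\beta|=m}
\partial^\alpha(A_{\alpha\beta}\,\partial^\beta U)=0&\mbox{in }\Omega,\\[18pt]
\displaystyle \frac{\partial^kU}{\partial\nu^k}:=
\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\nu^\alpha\Tr\partial^\alpha U=g_k
&\mbox{on }\partial\Omega,\quad 0\leq k<m.
\end{array}\right.
\end{equation}
The $A_{\alpha\beta}$ are measurable complex $l\times l$ matrices. Put
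$A=(A_{\alpha\beta})$, $\nabla_ju=(\partial^\alpha u)_{|\alpha|=j}$ and
$\fa(u,\phi)=\int_\Omega\langle A\nabla_mu,\nabla_m\phi\rangle$. We assume that,
for some $\kappa_0,\kappa_1>0$,
\begin{equation}\label{ell}
\sum_{\alpha,\beta}\|A_{\alpha\beta}\|_{L_\infty(\Omega)}\leq\kappa_1,\qquad
\Re\,\fa(\phi,\phi)\geq\kappa_0\|\nabla_m\phi\|^2_{L_2(\Omega)}
\quad\mbox{for }\phi\in C_0^\infty(\Omega).
\end{equation}

Fix $1<p<\infty$ and $0<s<1$. Let $p'=p/(p-1)$, $a=1-s-1/p$ and
$\rho(x)=\dist(x,\RR^n\setminus\Omega)$. We write
$\|f\|_{p,a}=\|\rho^af\|_{L_p(\Omega)}$ and look for $U$ in the space
$W^{m,a}_p(\Omega)$ with the norm $\sum_{j\leq m}\|\nabla_jU\|_{p,a}$. Since
$\rho^{-a}\in L_{p'}(\Omega)$, this space embeds into $W^m_1(\Omega)$, so the
traces in (\ref{DP}) exist. The Besov space $B^s_p(\partial\Omega)$ has the norm
\[
\|f\|_{L_p(\partial\Omega)}+\Bigl(\int_{\partial\Omega}\int_{\partial\Omega}
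\frac{|f(y)-f(z)|^p}{|y-z|^{n-1+sp}}\,d\sigma_yd\sigma_z\Bigr)^{1/p},
\]
and $\dot B^{m-1+s}_p(\partial\Omega)$ is the closure, in this norm, of the set
of arrays $(\partial^\alpha\phi|_{\partial\Omega})_{|\alpha|<m}$ with
$\phi\in C_0^\infty(\RR^n)$. The boundary data are taken in the form
\begin{equation}\label{data}
g_k=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\nu^\alpha f_\alpha,\quad 0\leq k<m,
\qquad \dot f=(f_\alpha)_{|\alpha|<m}\in\dot B^{m-1+s}_p(\partial\Omega).
\end{equation}
Finally, for $X=\Omega$ with Lebesgue measure, or $X=\partial\Omega$ with the
measure $\sigma$, let
\[
\{f\}_{{\rm Osc}(X)}=\limsup_{r\to0}\,\sup_{z\in X}
\fint_{X\cap B(z,r)}\fint_{X\cap B(z,r)}|f(x)-f(y)|,
\]
where $\fint$ denotes the average.

\begin{theorem}\label{main}
There is a constant $c>0$, depending only on $n,m,l,\kappa_0,\kappa_1$ and $M$,
such that if
\begin{equation}\label{small}
\Theta:=\{\nu\}_{{\rm Osc}(\partial\Omega)}
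+\sum_{\alpha,\beta}\{A_{\alpha\beta}\}_{{\rm Osc}(\Omega)}
\leq c\,\Bigl(pp'+\frac1{s(1-s)}\Bigr)^{-1},
\end{equation}
then for all data of the form {\rm(\ref{data})} the problem {\rm(\ref{DP})} has
exactly one solution in $W^{m,a}_p(\Omega)$.
\end{theorem}

For $m=1$ this is Theorem~1.1 of \cite{MMS1}. For $m>1$ it is stronger, since
\cite{MMS1} and \cite{MMS2} require an additional factor $s(1-s)$ on the right
of (\ref{small}). The inhomogeneous equation, the estimate for $U$ and the
necessity of (\ref{data}) are covered by Theorem~\ref{general}.

The original proof estimates Green's matrix of the half-space, establishes
weighted bounds for singular integrals and their commutators, transfers the
result to graph domains by a regularized flattening map, and then localizes.
A second route is now available for zero boundary data. H.\,Dong and D.\,Kim
\cite{DK1} developed an $L_q$-theory of higher order systems which avoids
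kernels. On that basis they \cite{DK2}, and J.\,Choi and D.\,Kim \cite{CK},
obtained estimates with arbitrary Muckenhoupt weights in Reifenberg flat domains.
These results are in several respects more general than Theorem~\ref{main}.
However, they rest on the unweighted $L_q$-theory together with weighted sharp
function or level set theorems, and they state no explicit threshold such as
(\ref{small}). A.\,Barton \cite{Ba2} extended the theorem of \cite{MMS2} to
$p\leq1$, using that theorem as an input. For second order equations, thresholds
of the order $1/p$ were obtained by A.\,Balci, L.\,Diening and their coauthors
\cite{BDGP}, \cite{BBDL} by tracking the constant in the Fefferman--Stein inequality.

The only regularity theory used below is the $L_2$-theory of constant coefficient
systems in a fixed smooth domain. The other tools are the maximal theorem and
the inequalities of John--Nirenberg, Sobolev, Morrey, Poincar\'e and Hardy.
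We approximate a solution by a polynomial in an interior ball, and by
$\xi\rho^m$, $\xi\in\CC^l$, in a ball centered on the boundary. One argument shows
in both cases that the approximation improves in a smaller ball, up to an error
\emph{linear} in the oscillation $\delta$. A comparison in the energy norm would
give only $\sqrt\delta$, because of a boundary layer of width $\delta$. We compare
in $L_2$ instead and gain a second factor $\sqrt\delta$ by duality. Iteration
then yields an interior $L_p$-estimate, which needs $p\delta$ to be small, and a
decay estimate at the boundary, whose exponent is optimal up to $C\delta$.
Schur's test combines the two as soon as $C\delta<\min\{s,1-s\}$.

Each of these devices has a history. The iteration is that of S.\,Campanato
\cite{Ca}, in the form familiar from M.\,Avellaneda and F.-H.\,Lin \cite{AL}.
Related decay estimates in nearly flat domains are due to J.\,Zhuge \cite{Zh}
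and to A.\,Lemenant and R.\,Mougenot \cite{LM}. The duality argument is the one
introduced in numerical analysis by J.-P.\,Aubin \cite{Au} and J.\,Nitsche
\cite{Nit}. The stopping time in \S3.2 follows C.\,Fefferman and E.\,Stein
\cite{FS}; see also \cite{CP}. Interior $L_p$-estimates were combined with boundary
H\"older estimates by Z.\,Shen \cite{Sh}. For real second order equations,
A.\,Barton, S.\,Mayboroda and A.\,Pacati \cite{BMP} derive weighted bounds for
Whitney averages from the boundary H\"older exponents of the operator and its
adjoint, which is the principle behind our Section~4. Our extension operator is
of Whitney's type (cf.\ \cite{JW}, \cite{MMS1}, \cite{Ba1}), with polynomials
fitted by their mean values as in P.\,Jones \cite{Jo}. What appears to be new
is the linear error in Theorem~\ref{step} at the boundary, and the resulting
proof and improvement of the theorem of \cite{MMS1}.

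Section~2 proves the approximation theorem and Section~3 iterates it.
Section~4 solves the problem with zero boundary data. Section~5 treats
Besov data and completes the proof.

\section{Approximation of solutions in a ball}

\subsection{Preliminaries}

The letters $C,K,c$, with or without numerical subscripts, denote positive
\emph{structural} constants, that is, constants depending only on
$n,m,l,\kappa_0,\kappa_1,M$. The constants implied by $\lesssim$ and $\sim$ may
also depend on $\Omega$, $A$, $p$, $s$ and the number $\delta$ below. Elements of
$L_2(\Omega)$ and of $\Wo(\Omega)$, the closure of $C_0^\infty(\Omega)$ in
$W^m_2(\Omega)$, are extended by zero. We put $B_r=B(0,r)$, denote by $\lambda B$
the concentric dilate of a ball $B$, and write
\[
[f]_X=\Bigl(\fint_X|f|^2\Bigr)^{1/2}.
\]

By the Lax--Milgram lemma, for each array $F\in L_2(\Omega)$ there is a unique
$u\in\Wo(\Omega)$ such that
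\begin{equation}\label{weak}
\fa(u,\phi)=\int\langle F,\nabla_m\phi\rangle\qquad\mbox{for all }\phi\in\Wo(\Omega).
\end{equation}
The operator $T:F\mapsto\nabla_mu$ is bounded in $L_2(\Omega)$, and its adjoint
is the operator associated in the same way with $A^*$. In Sections~2 and~3,
$u$ and $F$ are always related by (\ref{weak}).

We call $B=B(z,r)$ an \emph{interior ball} if $B\subset\Omega$, and a
\emph{boundary ball} if $z\in\partial\Omega$. The quantity $\Theta$ enters the
proof only through the next lemma.

\begin{lemma}\label{geom}
There is a structural $K_0$ such that, whenever $K_0\Theta<\delta\leq1$, the
following holds for some $r_0>0$ and all interior and boundary balls $B=B(z,r)$
with $r\leq r_0$.

{\rm(i)} The mean value $A_0$ of $A$ over $B\cap\Omega$ satisfies
{\rm(\ref{ell})} with $\RR^n$ in place of $\Omega$, and
\begin{equation}\label{JN}
\int_{B\cap\Omega}|A-A_0|^{2n}\leq\delta^{2n}r^n.
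\end{equation}

{\rm(ii)} If $B$ is a boundary ball, there is a unit vector $e$ such that
\begin{equation}\label{flat}
\bigl((x-z)\cdot e-\delta r\bigr)_+\leq\rho(x)\leq
\bigl((x-z)\cdot e+\delta r\bigr)_+\qquad\mbox{for }x\in B.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$ be a Lebesgue point of $A$ and let $\phi\in C_0^\infty(\RR^n)$.
Testing (\ref{ell}) with $\phi((x-x_0)/\tau)$ and letting $\tau\to0$, we see that
the constant matrix $A(x_0)$ satisfies (\ref{ell}) in $\RR^n$. So does any
average of such matrices.

Put $\delta'=\delta/K_0>\Theta$. On all sufficiently small balls the mean
oscillations of $A_{\alpha\beta}$ and $\nu$ are at most $\delta'$. Cover
$\partial\Omega$ by finitely many charts, in each of which $\Omega$ is given by
$x_n>\varphi(x')$ with $|\nabla\varphi|\leq M+1$. For small $r_0$, a large fixed
multiple of any boundary ball of radius $r\leq r_0$ lies in a chart. The
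John--Nirenberg inequality gives (\ref{JN}) with $C\delta'$ in place of $\delta$.
For a boundary ball it is applied to $A(x',x_n+\varphi(x'))$ in a cube of side
$Cr$ in the upper half-space.

Next, $\nabla\varphi=-\nu'/\nu_n$ and $|\nu_n|\geq1/C$. Hence the BMO seminorm of
$\nabla\varphi$ in the cube of side $4r$ centered at $z'$ is at most $C\delta'$.
By the inequalities of John--Nirenberg and Morrey, $|\varphi-\ell|\leq C\delta'r$
in this cube, where $\ell$ is affine and $\ell(z')=\varphi(z')$. Let $e$ be the
upward unit normal to the graph of $\ell$ and take $K_0$ large. Then, within $2B$,
the domain contains $\{(x-z)\cdot e>\delta r\}$ and is contained in
$\{(x-z)\cdot e>-\delta r\}$. This implies (\ref{flat}).
\end{proof}

From now on $\delta$ and $r_0$ are as in Lemma~\ref{geom}.

\subsection{Statement of the approximation theorem}

A \emph{profile} for an interior ball is a $\CC^l$-valued polynomial $P$ of
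degree at most $m$, and its size is $\mu(P)=|\nabla_mP|$. A profile for a boundary
ball is a function $P=\xi\rho^m$ with $\xi\in\CC^l$, and its size is $\mu(P)=|\xi|$.
For a ball $B$ of radius $r$ set
\[
E(B,P)=r^{-m}[u-P]_B.
\]

\begin{theorem}\label{step}
There are structural constants $K\geq1$, $\delta_0>0$ and $\theta=2^{-N}$, with
$N\geq5$ an integer, such that the following holds for $\delta\leq\delta_0$.
Let $B$ be an interior or boundary ball of radius at most $r_0$, let $P$ be a
profile for $B$, and put
\[
E=E(B,P),\qquad R=\delta\mu(P)+[F]_B.
\]
Then
\begin{align}
[\nabla_mu-\nabla_mP]_{\frac12B}&\leq K(E+R)
&&\mbox{if $B$ is an interior ball},\label{cint}\\
[\nabla_mu]_{\frac12B}&\leq K(E+R+\mu(P))
&&\mbox{if $B$ is a boundary ball}.\label{cbd}
\end{align}
In both cases there is a profile $P'$ such that
\begin{equation}\label{improve}
E(\theta B,P')\leq\tfrac14E+KR,\qquad \mu(P'-P)\leq K(E+R).
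\end{equation}
\end{theorem}

\subsection{Classical $L_2$-estimates}

Let $A_0$ be a constant matrix satisfying (\ref{ell}) in $\RR^n$, let $\cL_0$ be
the corresponding operator, and put
$\fa_0(w,\phi)=\int_{\RR^n}\langle A_0\nabla_mw,\nabla_m\phi\rangle$. For a unit
vector $e$ let $B_r^+=B_r\cap\{x\cdot e>0\}$. Choose a smooth convex domain $D^+$
with $B^+_{1/8}\subset D^+\subset B^+_{1/4}$, the same for all $e$ up to rotation.
We use the following two facts, in which $D$ is $B_{1/4}$ or $D^+$. Both come from
the method of difference quotients; see \cite{Nir}, and also \cite{ADN}.

\begin{itemize}
\item[(R1)] If $\psi\in\Wo(D)$ and $\cL_0^*\psi=f\in L_2(D)$, then
$\|\psi\|_{W^{m+1}_2(D)}\leq C\|f\|_{L_2(D)}$.
\item[(R2)] Let $v\in W^m_2(D)$ and $\cL_0v=0$. If $D=D^+$, let the derivatives
of $v$ of order less than $m$ have zero trace on $B_{1/8}\cap\{x\cdot e=0\}$. Then
$\|v\|_{C^{m+1}(\overline{D\cap B_{1/16}})}\leq C\|v\|_{L_2(D)}$.
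\end{itemize}

We also need Caccioppoli's inequality, and we recall its proof.

\begin{lemma}\label{cacc}
Let $w\in W^m_2(B_1)$ and $G\in L_2(B_1\cap\Omega)$. Suppose that, for every
$\zeta\in C_0^\infty(B_1)$, the function $\phi=\zeta w$ belongs to $\Wo(\Omega)$
and $\fa(w,\phi)=\int_\Omega\langle G,\nabla_m\phi\rangle$. Then
\[
\|\nabla_mw\|_{L_2(B_{1/2})}\leq C\bigl(\|w\|_{L_2(B_1)}+\|G\|_{L_2(B_1\cap\Omega)}\bigr).
\]
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/2}$.
Put $b_j=\|\eta^j\nabla_jw\|_{L_2(B_1)}$ and $b=b_0+\dots+b_{m-1}$. By Leibniz's rule,
\[
\nabla_m(\eta^mw)=\eta^m\nabla_mw+X,\qquad
\nabla_m(\eta^{2m}w)=\eta^m(\eta^m\nabla_mw+Y),
\]
where $\|X\|_{L_2}+\|Y\|_{L_2}\leq Cb$. Thus $\fa(\eta^mw,\eta^mw)$ and
$\fa(w,\eta^{2m}w)$ differ by at most $Cb(b+b_m)$. Coercivity gives
$b_m^2\leq C(\|G\|_{L_2}+b)(b+b_m)$, and so $b_m\leq C(\|G\|_{L_2}+b)$.
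One integration by parts shows that $b_j^2\leq Cb_{j-1}(b_j+b_{j+1})$ for $0<j<m$.
By induction on $j$, $b_j\leq\tau b_{j+1}+C(\tau)b_0$ for every $\tau>0$.
Hence $b\leq\tau b_m+C(\tau)b_0$ for every $\tau>0$, and it remains to take $\tau$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{step}}

Replacing $u$ by $r^{-m}u(z+rx)$, we may assume that $B=B_1$. Let $A_0$ and $e$
be given by Lemma~\ref{geom}, and write $t=x\cdot e$, $\mu=\mu(P)$. We assume
that $\delta\leq\theta\leq1/32$ and set
\[
\begin{array}{llll}
\widetilde P=P,&D=B_{1/4},&h=0&\mbox{for an interior ball},\\[4pt]
\widetilde P=\xi(t-\delta)_+^m,\quad&D=D^+-\delta e,\quad&h=2\delta e\quad
&\mbox{for a boundary ball}.
\end{array}
\]
By (\ref{flat}), $|P-\widetilde P|\leq C\delta\mu$ in $B_1$. Both $D$ and $D+h$
lie in $B_{1/2}$, and $D+h\subset\Omega$. On $D+h$ the array
$\nabla_m\widetilde P$ equals a constant $\gamma$ with $|\gamma|\leq C\mu$.
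Put $w=u-\widetilde P$, so that $\|w\|_{L_2(B_1)}\leq C(E+R)$.

\medskip\noindent{\it Step I: The energy of $w$.}
Let $\zeta\in C_0^\infty(B_1)$. Then $\zeta\widetilde P\in\Wo(\Omega)$; in the
boundary case this holds because its small translates in the direction $e$ have
compact support in $\Omega$. Since $\int\nabla_m(\zeta w)=0$, Lemma~\ref{cacc}
applies with
\[
G=F+(A_0-A)\gamma+A(\gamma-\nabla_m\widetilde P).
\]
In $B_1\cap\Omega$ the last term is zero for an interior ball, and is supported
in $\{|t|\leq\delta\}$ for a boundary ball. Using (\ref{JN}) we obtain
\begin{equation}\label{energy}
\|\nabla_mw\|_{L_2(B_{1/2})}\leq C(E+R+\sqrt\delta\,\mu),
\end{equation}
where the term $\sqrt\delta\,\mu$ is absent for an interior ball. This proves
(\ref{cint}) and (\ref{cbd}).

\medskip\noindent{\it Step II: Comparison in $L_2$.}
Let $v\in w+\Wo(D)$ solve $\cL_0v=0$ in $D$. We claim that
\begin{equation}\label{compare}
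\Xi:=\|w-v\|_{L_2(D)}\leq C(\sqrt\delta\,E+R).
\end{equation}
Let $\psi\in\Wo(D)$ solve $\cL_0^*\psi=w-v$. Extend it by zero and put
$\psi_h=\psi(\cdot-h)$. Then $\psi_h\in\Wo(D+h)$ is an admissible test function
in (\ref{weak}), and $\fa_0(\widetilde P,\psi_h)=0$. Therefore
\begin{equation}\label{dual}
\Xi^2=\fa_0(w,\psi)=\fa_0(w,\psi-\psi_h)
+\int_{D+h}\bigl\langle F+(A_0-A)\nabla_mu,\nabla_m\psi_h\bigr\rangle.
\end{equation}
By (R1), $\nabla_m\psi=\one_D\Psi$ for some $\Psi$ with
$\|\Psi\|_{W^1_2(\RR^n)}\leq C\,\Xi$. If $Z$ is the symmetric difference of $D$
and $D+h$, then
\[
|\nabla_m(\psi-\psi_h)|\leq|\Psi-\Psi(\cdot-h)|+\one_Z|\Psi|.
\]
As $D$ is convex, $Z$ meets each line parallel to $h$ in a set of length at most
$2|h|$. The embedding $W^1_2(\RR)\subset L_\infty(\RR)$ on these lines gives
\[
\|\nabla_m(\psi-\psi_h)\|_{L_2}\leq C(|h|+|h|^{1/2})\,\Xi\leq C\sqrt\delta\,\Xi.
\]
By Sobolev's inequality, the norms of $\nabla_m\psi_h$ in $L_2$ and in
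$L_{2n/(n-1)}$ are at most $C\,\Xi$. Now (\ref{dual}), H\"older's inequality and
(\ref{JN}) yield
\[
\Xi\leq C\bigl(\sqrt\delta\,\|\nabla_mw\|_{L_2(B_{1/2})}+[F]_B
+\delta\|\nabla_mu\|_{L_2(B_{1/2})}\bigr).
\]
Since $|\nabla_mu|\leq|\nabla_mw|+C\mu$, the claim follows from (\ref{energy}).

\medskip\noindent{\it Step III: The new profile.}
By (\ref{compare}), $\|v\|_{L_2(D)}\leq C(E+R)$. In the boundary case $w=0$ in
$B_1\cap\{t<-\delta\}$, so $v$ has zero Dirichlet data on the flat part of
$\partial D$. Let $\Pi$ be the Taylor polynomial of degree $m$ of $v$ at the point
$-h/2$. By (R2),
\[
|\nabla_m\Pi|\leq C(E+R),\qquad
|v-\Pi|\leq C\theta^{m+1}(E+R)\quad\mbox{in }B_\theta\cap D.
\]
For an interior ball take $P'=P+\Pi$. For a boundary ball, the Dirichlet
conditions force $\Pi=\xi'(t+\delta)^m$ with $\xi'\in\CC^l$, and we take
$P'=P+\xi'\rho^m$. In both cases the second inequality in (\ref{improve}) holds.
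By (\ref{flat}), $|\Pi-(P'-P)|\leq C\delta(E+R)$ in $B_\theta\cap D$, while
$u=P'=0$ in $B_\theta\setminus D$. In $B_\theta\cap D$ we have
\[
u-P'=(w-v)+(v-\Pi)+(\widetilde P-P)+\bigl(\Pi-(P'-P)\bigr).
\]
Consequently,
\[
E(\theta B,P')\leq C\theta E+C\theta^{-m-n/2}(\sqrt\delta\,E+R).
\]
We first choose $\theta$ with $C\theta\leq1/8$, and then $\delta_0\leq\theta$ with
$C\theta^{-m-n/2}\sqrt{\delta_0}\leq1/8$. \hfill$\Box$

\section{Local regularity of solutions}

In this section $\delta\leq\delta_0$. Given a ball $B$ and a profile $P_0$,
repeated use of (\ref{improve}) produces profiles $P_k$ for the balls $\theta^kB$.
The numbers $E_k=E(\theta^kB,P_k)$, $\mu_k=\mu(P_k)$ and
$R_k=\delta\mu_k+[F]_{\theta^kB}$ satisfy
\begin{equation}\label{rec}
E_{k+1}\leq\tfrac14E_k+KR_k,\qquad \mu_{k+1}\leq\mu_k+K(E_k+R_k).
\end{equation}

\subsection{Decay of the energy at boundary points}

\begin{lemma}\label{decay}
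Put $\varepsilon=3K^2\delta$. If $z\in\partial\Omega$, $0<r\leq r_1\leq r_0$ and
$F=0$ in $B(z,r_1)$, then
\[
\|\nabla_mu\|_{L_2(B(z,r))}\leq C(r/r_1)^{n/2-\varepsilon}\|\nabla_mu\|_{L_2(B(z,r_1))}.
\]
\end{lemma}

\begin{proof}
Take $B=B(z,r_1)$ and $P_0=0$. By (\ref{flat}), $u$ vanishes in a fixed portion
of $B$, so $E_0\leq C[\nabla_mu]_B$ by Poincar\'e's inequality. Since
$R_k=\delta\mu_k$, (\ref{rec}) shows that $X_k=\mu_k+2KE_k$ satisfies
\[
X_{k+1}\leq(1+K\delta+2K^2\delta)\mu_k+\tfrac32KE_k
\leq(1+\varepsilon)X_k\leq\theta^{-\varepsilon}X_k.
\]
By (\ref{cbd}), $[\nabla_mu]_{\frac12\theta^kB}\leq CX_k\leq
C\theta^{-k\varepsilon}[\nabla_mu]_B$. This is the assertion for
$r=\theta^kr_1/2$, and the other values of $r$ follow by monotonicity.
\end{proof}

\subsection{The interior $L_p$-estimate}

For a cube $Q$ let $d_Q$ be its diameter and let $Q^*$ be its open
$2d_Q$-neighborhood.

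\begin{lemma}\label{interior}
There is a structural $c_0$ such that, if $p\geq2$, $p\delta\leq c_0$,
$Q^*\subset\Omega$ and $2d_Q\leq r_0$, then
\[
\int_Q|\nabla_mu|^p\lesssim d_Q^{\,n}[\nabla_mu]_{Q^*}^p+\int_{Q^*}|F|^p.
\]
\end{lemma}

\begin{proof}
We may assume that $p>2$. Put $g=\nabla_mu$ and
\[
H=[g]_{Q^*}+\bigl(\mathcal M(\one_{Q^*}|F|^2)\bigr)^{1/2},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the maximal
theorem it suffices to show that $\int_Q|g|^p\lesssim\int_QH^p$.

For each $k\geq0$ divide $Q$ into congruent cubes of diameter $\theta^kd_Q$.
Only these cubes are used below, and $g_J$ is the mean of $g$ over such a cube $J$.
Fix $x\in Q$ and let $Q_k$ be the cube of the $k$-th generation containing $x$.
We use (\ref{rec}) with $B=B(x,2d_Q)$, choosing $P_0$ by Poincar\'e's inequality
so that $E_0\leq CH(x)$. Here $R_k\leq\delta\mu_k+H(x)$, and (\ref{cint}) gives
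\begin{equation}\label{osc1}
[g-g_{Q_k}]_{Q_k}\leq[g-\nabla_mP_k]_{Q_k}\leq C(E_k+\delta\mu_k+H(x)).
\end{equation}
For small $c_0$ it follows that $\mu_k\leq2|g_{Q_k}|+C(E_k+H(x))$, and then
\[
E_{k+1}\leq\tfrac12E_k+C(\delta|g_{Q_k}|+H(x))
\]
by (\ref{rec}). Iterating this inequality and returning to (\ref{osc1}), we find
\begin{equation}\label{osc2}
[g-g_{Q_k}]_{Q_k}\leq C\Bigl(\delta\max_{j\leq k}|g_{Q_j}|+H(x)\Bigr).
\end{equation}

Let $g^*(x)=\sup_k|g_{Q_k}|$, so that $|g|\leq g^*$ almost everywhere. We claim
that, for $\lambda>0$ and with all level sets taken in $Q$,
\begin{equation}\label{good}
|\{g^*>(1+1/p)\lambda\}|\leq Cp\delta\,|\{g^*>\lambda\}|+|\{H>\delta\lambda\}|.
\end{equation}
This is trivial if $H>\delta\lambda$ throughout $Q$. Otherwise
$|g_Q|\leq C\delta\lambda\leq\lambda$. The set $\{g^*>\lambda\}$ is then the
disjoint union of the maximal cubes $J$ with $|g_J|>\lambda$, and each of them
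has a parent $\widehat J$. The cubes $J$ contained in $\{H>\delta\lambda\}$ are
accounted for by the last term of (\ref{good}). For any other $J$, (\ref{osc2})
gives $[g-g_{\widehat J}]_{\widehat J}\leq C\delta\lambda$. A point of $J$ at which
$g^*>(1+1/p)\lambda$ lies in a cube $J'\subset J$ with
$\fint_{J'}|g-g_{\widehat J}|>\lambda/p$. The maximal such cubes $J'$ have total
measure at most
\[
\frac p\lambda\int_J|g-g_{\widehat J}|\leq Cp\delta|J|.
\]
This proves (\ref{good}).

Choose $c_0$ so that $Cp\delta\leq1/6$ in (\ref{good}), multiply by
$p\lambda^{p-1}$ and integrate over $(0,L)$. Since $(1+1/p)^p\leq3$, we get
\[
\Bigl(\frac13-\frac16\Bigr)\int_Q\min\{g^*,L\}^p\leq\delta^{-p}\int_QH^p.
\]
It remains to let $L\to\infty$.
\end{proof}

\section{The Dirichlet problem with zero boundary data}

Assume (\ref{small}) and let $\delta$ be $2K_0$ times its right-hand side. Then
$K_0\Theta<\delta$. Since $pp'=p+p'$ and $1/(s(1-s))=1/s+1/(1-s)$, we can fix the
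structural constant $c$ in (\ref{small}) so that
\begin{equation}\label{choice}
\delta\leq\delta_0,\qquad \delta\max\{p,p'\}\leq c_0,\qquad
\varepsilon=3K^2\delta<\min\{s,1-s\}.
\end{equation}
No further smallness will be needed. All our hypotheses are invariant under the
substitution
\begin{equation}\label{sym}
(A,p,s,a)\mapsto(A^*,p',1-s,-a).
\end{equation}

\subsection{The operator $T$ on Whitney cubes}

Subdividing the cubes of a Whitney decomposition a fixed number of times, we
obtain a partition of $\Omega$ into dyadic cubes $Q$ with
\[
4d_Q\leq r_0,\qquad 4d_Q\leq\dist(Q,\partial\Omega)\lesssim d_Q.
\]
From now on $Q$ and $S$ denote cubes of this partition. We have
$d_Q\leq\rho\lesssim d_Q$ in $Q^*$, and the sets $Q^*$ have bounded overlap.
Choose $\Lambda\geq1$ and points $z_Q\in\partial\Omega$ such that
$Q^*\subset B(z_Q,\Lambda d_Q)$ for all $Q$. Put
\[
d_{QS}=d_Q+d_S+|z_Q-z_S|,\qquad
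k_{QS}=k_{SQ}=(d_Qd_S)^{-\varepsilon}d_{QS}^{\,2\varepsilon-n}.
\]

\begin{lemma}\label{matrix}
For $F\in L_2(\Omega)$ and $\tau\in\{s,1-s\}$,
\begin{equation}\label{kernel}
[TF]_{Q^*}\lesssim\sum_Sk_{QS}\,d_S^{\,n}[F]_S,\qquad
\sum_Sk_{QS}\,d_S^{\,n-\tau}\lesssim d_Q^{-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\eta<1/(\Lambda+3)$ so small that $\eta d_{QS}\leq r_0$ for all $Q,S$.
Given $Q$ and $S$, let $r=\eta d_{QS}$. Call $Q$ \emph{small} if $\Lambda d_Q\leq r$.
Put $\widehat Q=B(z_Q,r)$ if $Q$ is small and $\widehat Q=Q^*$ otherwise, and treat
$S$ in the same way. If one of the cubes, say $Q$, is small, then $\widehat Q$ and
$\widehat S$ are disjoint. Indeed, suppose they share a point $x$. Then $d_S\leq r$,
either because $S$ is small or because $d_S\leq\rho(x)<r$. Hence
$|x-z_S|\leq\Lambda r$ and $d_{QS}\leq(\Lambda+3)r<d_{QS}$, which is absurd.

For operator norms in $L_2(\Omega)$ we therefore have
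\begin{align*}
\|\one_{Q^*}T\one_{S^*}\|&\lesssim(d_Q/d_{QS})^{n/2-\varepsilon}\|\one_{\widehat Q}T\one_{S^*}\|,\\
\|\one_{\widehat Q}T\one_{S^*}\|=\|\one_{S^*}T^*\one_{\widehat Q}\|
&\lesssim(d_S/d_{QS})^{n/2-\varepsilon}\|T^*\|.
\end{align*}
The first line is Lemma~\ref{decay} if $Q$ is small, and is trivial otherwise,
since then $d_Q\sim d_{QS}$. The second follows in the same way for $S$ and $A^*$.
Applying these bounds to $F=\sum_S\one_SF$ gives the first inequality in (\ref{kernel}).

Since $\partial\Omega$ is Lipschitz, for $\lambda\geq d$ the number of cubes $S$
with $d_S=d$ and $d_{QS}\leq\lambda$ is $\lesssim(\lambda/d)^{n-1}$. As
$2\varepsilon<1$, summation over dyadic values $\lambda\geq d+d_Q$ gives
\[
\sum_Sk_{QS}\,d_S^{\,n-\tau}\lesssim
d_Q^{-\varepsilon}\sum_dd^{\,1-\tau-\varepsilon}(d+d_Q)^{2\varepsilon-1},
\]
where $d$ runs over the diameters of dyadic cubes. The last sum is
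$\lesssim d_Q^{\,\varepsilon-\tau}$, because $\varepsilon<\tau<1-\varepsilon$
by (\ref{choice}).
\end{proof}

\begin{proposition}\label{weighted}
For $F\in C_0^\infty(\Omega)$ one has $\|TF\|_{p,a}\lesssim\|F\|_{p,a}$.
\end{proposition}

\begin{proof}
By duality and (\ref{sym}) we may assume that $p\geq2$. Put $b=(1-s)(p-1)$, so that
$ap=b-s$. H\"older's inequality and (\ref{kernel}) with $\tau=1-s$ give
\[
[TF]_{Q^*}^p\lesssim\Bigl(\sum_Sk_{QS}\,d_S^{\,n-1+s}\Bigr)^{p-1}
\sum_Sk_{QS}\,d_S^{\,n+b}[F]_S^p
\lesssim d_Q^{-b}\sum_Sk_{QS}\,d_S^{\,n+b}[F]_S^p.
\]
Hence, by (\ref{kernel}) with $\tau=s$,
\[
\sum_Qd_Q^{\,n+ap}[TF]_{Q^*}^p\lesssim
\sum_Sd_S^{\,n+b}[F]_S^p\sum_Qk_{QS}\,d_Q^{\,n-s}
\lesssim\sum_Sd_S^{\,n+ap}[F]_S^p\lesssim\|F\|_{p,a}^p.
\]
Now multiply the inequality of Lemma~\ref{interior} by $d_Q^{\,ap}$ and sum over $Q$.
\end{proof}

\subsection{Invertibility of $\cL$ in weighted spaces}

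Let $V^{m,a}_p(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in
$W^{m,a}_p(\Omega)$, and let $V^{-m,a}_p(\Omega)$ be the space of bounded
antilinear functionals on $V^{m,-a}_{p'}(\Omega)$. The following standard lemma
shows in particular that these are the spaces so denoted in \cite{MMS1}.

\begin{lemma}\label{hardy}
A function $w\in W^m_1(\Omega)$ belongs to $V^{m,a}_p(\Omega)$ if and only if
$\|\nabla_mw\|_{p,a}<\infty$ and $\Tr\partial^\alpha w=0$ for $|\alpha|<m$. In that case
\begin{equation}\label{H}
\sum_{j\leq m}\|\rho^{j-m}\nabla_jw\|_{p,a}\lesssim\|\nabla_mw\|_{p,a}.
\end{equation}
\end{lemma}

\begin{proof}
The conditions are necessary, because the trace is continuous on $W^1_1(\Omega)$.
Conversely, if $f\in W^1_1(\Omega)$, $\Tr f=0$ and $b<1-1/p$, then
$\|f\|_{p,b-1}\lesssim\|\nabla f\|_{p,b}$. Near the boundary this is the
one-dimensional Hardy inequality on the vertical segments of the charts, where
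$\rho\sim x_n-\varphi(x')$. Poincar\'e's inequality then controls $f$ on the
remaining compact part of $\Omega$. Taking $b=a,a-1,\dots,a-m+1$ we obtain (\ref{H}).

Let $\zeta_r\in C_0^\infty(\Omega)$ equal $1$ where $\rho>r$ and satisfy
$|\nabla_j\zeta_r|\lesssim r^{-j}$. By (\ref{H}), $\zeta_rw\to w$ in
$W^{m,a}_p(\Omega)$ as $r\to0$. It remains to mollify $\zeta_rw$.
\end{proof}

\begin{theorem}\label{iso}
Under condition {\rm(\ref{small})}, $\cL$ is an isomorphism of
$V^{m,a}_p(\Omega)$ onto $V^{-m,a}_p(\Omega)$.
\end{theorem}

\begin{proof}
The operator is clearly bounded. By (\ref{H}) and the Hahn--Banach theorem,
every element of $V^{-m,a}_p(\Omega)$ has the form
$\phi\mapsto\int\langle F,\nabla_m\phi\rangle$ with $\|F\|_{p,a}<\infty$.
If $F\in C_0^\infty(\Omega)$, then by Proposition~\ref{weighted} and
Lemma~\ref{hardy} the solution of (\ref{weak}) lies in $V^{m,a}_p(\Omega)$ and has
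norm $\lesssim\|F\|_{p,a}$. Such $F$ are dense, so $\cL$ is onto.

By (\ref{sym}), $\cL^*$ maps $V^{m,-a}_{p'}(\Omega)$ onto $V^{-m,-a}_{p'}(\Omega)$.
Thus every bounded linear functional on $V^{m,a}_p(\Omega)$ has the form
$\fa(\cdot,v)$ with $v\in V^{m,-a}_{p'}(\Omega)$. All these functionals vanish on
the kernel of $\cL$, which is therefore trivial.
\end{proof}

\section{The Dirichlet problem with data in Besov spaces}

\subsection{Boundary arrays and their extensions}

Call an array $\dot f=(f_\alpha)_{|\alpha|<m}$ of functions in
$L_1(\partial\Omega)$ \emph{compatible} if in every chart its entries, regarded as
functions of $x'$, satisfy
\begin{equation}\label{comp}
\partial_jf_\alpha=f_{\alpha+e_j}+f_{\alpha+e_n}\partial_j\varphi,
\qquad j<n,\quad|\alpha|\leq m-2,
\end{equation}
in the sense of distributions (cf.\ \cite[\S6.4]{MMS1}). Here $e_1,\dots,e_n$ are
the unit multi-indices, and the array is expressed in the coordinates of the
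chart by the rule which transforms partial derivatives. For the derivatives of a
smooth function (\ref{comp}) is the chain rule, and (\ref{comp}) is preserved
under limits in $L_1(\partial\Omega)$. Hence all elements of
$\dot B^{m-1+s}_p(\partial\Omega)$ are compatible, and so is
$(\Tr\partial^\alpha U)_{|\alpha|<m}$ for every $U\in W^m_1(\Omega)$.

\begin{lemma}\label{normal}
If $\dot f$ is compatible and
$\sum_{|\alpha|=k}\frac{k!}{\alpha!}\nu^\alpha f_\alpha=0$ for $0\leq k<m$,
then $\dot f=0$.
\end{lemma}

\begin{proof}
Clearly $f_0=0$. Let $0<k<m$ and suppose that $f_\alpha=0$ for $|\alpha|=k-1$.
In a chart, (\ref{comp}) gives $f_{\alpha+e_j}=(\nu_j/\nu_n)f_{\alpha+e_n}$ for
these $\alpha$. Thus $f_\beta=\nu^\beta q$ for $|\beta|=k$, where
$q=\nu_n^{-k}f_{ke_n}$. Since $\sum_{|\beta|=k}\frac{k!}{\beta!}\nu^{2\beta}=1$,
the hypothesis says that $q=0$.
\end{proof}

\begin{proposition}\label{ext}
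For every $\dot f\in\dot B^{m-1+s}_p(\partial\Omega)$ there is a function
$\cE\dot f\in W^{m,a}_p(\Omega)$ with $\Tr\partial^\alpha\cE\dot f=f_\alpha$ for
$|\alpha|<m$ and
\[
\|\cE\dot f\|_{W^{m,a}_p(\Omega)}\lesssim\sum_{|\alpha|<m}\|f_\alpha\|_{B^s_p(\partial\Omega)}.
\]
\end{proposition}

\begin{proof}
A \emph{patch} of radius $r$ is the part of $\partial\Omega$ lying over an
$(n-1)$-dimensional ball of radius $r$ within a chart. For a patch $\Delta$ put
\[
\omega(\Delta)=\sum_{|\alpha|=m-1}\fint_\Delta\fint_\Delta
|f_\alpha(y)-f_\alpha(z)|\,d\sigma_yd\sigma_z.
\]
Let $P_\Delta$ be the polynomial of degree less than $m$ determined by the
triangular system $\int_\Delta(f_\alpha-\partial^\alpha P_\Delta)\,d\sigma=0$,
$|\alpha|<m$. The array $(f_\alpha-\partial^\alpha P_\Delta)$ is compatible and
its entries have mean zero on $\Delta$. Poincar\'e's inequality and downward
induction on $|\alpha|$ therefore give
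\begin{equation}\label{poin}
\fint_\Delta|f_\alpha-\partial^\alpha P_\Delta|\lesssim
r^{m-1-|\alpha|}\omega(\Delta),\qquad|\alpha|<m.
\end{equation}
Also, if $P$ is any polynomial of degree less than $m$ and
$\dist(x,\Delta)\lesssim r$, then Taylor's formula at $y\in\Delta$, averaged in $y$,
shows that
\begin{equation}\label{taylor}
\Bigl|\partial^\alpha P(x)-\fint_\Delta\partial^\alpha P\Bigr|\lesssim
\sum_{|\alpha|<|\beta|<m}r^{|\beta|-|\alpha|}\fint_\Delta|\partial^\beta P|.
\end{equation}

We use the cubes of \S4.1, with $r_0$ so small that each $z_Q$ is the center of a
patch $\Delta_Q$ of radius $d_Q$. Take a partition of unity
$\chi_Q\in C_0^\infty(Q^*)$ in $\Omega$ with $|\nabla_j\chi_Q|\lesssim d_Q^{-j}$, and set
\[
\cE\dot f=\sum_Q\chi_QP_{\Delta_Q}.
\]
For all but finitely many $Q$ there is a patch $\Gamma_Q$ of radius $\sim d_Q$
containing every $\Delta_S$ with $S^*\cap Q\neq\emptyset$. On the exceptional cubes
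the derivatives of $\cE\dot f$ of order at most $m$ are
$\lesssim\|\dot f\|_{L_1(\partial\Omega)}$, so these cubes may be disregarded.
On any other $Q$, by (\ref{poin}) for $\Delta_S$ and $\Gamma_Q$ and by
(\ref{taylor}) for $\Delta_S$,
\[
|\partial^\alpha(P_{\Delta_S}-P_{\Gamma_Q})|\lesssim
d_Q^{\,m-1-|\alpha|}\omega(\Gamma_Q)\qquad\mbox{if }S^*\cap Q\neq\emptyset.
\]
By Leibniz's rule the same bound holds for
$\cE\dot f-P_{\Gamma_Q}=\sum_S\chi_S(P_{\Delta_S}-P_{\Gamma_Q})$ and $|\alpha|\leq m$.
Applying (\ref{poin}) and (\ref{taylor}) to $P_{\Gamma_Q}$ as well, we conclude
that on $Q$
\begin{gather}
|\nabla_m\cE\dot f|\lesssim d_Q^{-1}\omega(\Gamma_Q),\label{top}\\
\Bigl|\partial^\alpha\cE\dot f-\fint_{\Gamma_Q}f_\alpha\Bigr|\lesssim
\omega(\Gamma_Q)+d_Q\fint_{\Gamma_Q}|\dot f|,\qquad|\alpha|<m.\label{low}
\end{gather}

The patches $\Gamma_Q$ belonging to cubes of one size have bounded overlap, so
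the sum of $d_Q^{\,1-n-sp}$ over all $Q$ with $y,z\in\Gamma_Q$ is
$\lesssim|y-z|^{1-n-sp}$. By (\ref{top}) and H\"older's inequality,
\[
\sum_Q\int_Q|\nabla_m\cE\dot f|^p\rho^{ap}\lesssim
\sum_Qd_Q^{\,n-1-sp}\omega(\Gamma_Q)^p\lesssim
\sum_{|\alpha|=m-1}\|f_\alpha\|^p_{B^s_p(\partial\Omega)}.
\]
By (\ref{low}), the lower order derivatives are $\lesssim\fint_{\Gamma_Q}|\dot f|$
on $Q$. Since $1+ap>0$, their contribution is
$\lesssim\sum_Qd_Q^{\,1+ap}\int_{\Gamma_Q}|\dot f|^p
\lesssim\|\dot f\|^p_{L_p(\partial\Omega)}$.

Finally, let $y\in\partial\Omega$ be a Lebesgue point of $\dot f$, and let
$x\in\Omega$ tend to $y$ along a vertical line of a chart. For the cube $Q\ni x$
we have $d_Q\to0$ and $\dist(y,\Gamma_Q)\lesssim d_Q$. Hence
$\partial^\alpha\cE\dot f(x)\to f_\alpha(y)$ by (\ref{low}), which identifies the traces.
\end{proof}

\subsection{Proof of the main theorem and concluding remarks}

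Theorem~\ref{main} is contained in the case $\cF=0$ of the following statement.

\begin{theorem}\label{general}
Assume {\rm(\ref{small})} and let $\cF\in V^{-m,a}_p(\Omega)$. The problem
\[
\cL U=\cF\ \mbox{ in }\Omega,\qquad
\partial^kU/\partial\nu^k=g_k\ \mbox{ on }\partial\Omega,\quad0\leq k<m,
\]
is solvable in $W^{m,a}_p(\Omega)$ precisely when the $g_k$ have the form
{\rm(\ref{data})}. The solution is then unique, and
\[
\|U\|_{W^{m,a}_p(\Omega)}\lesssim
\sum_{|\alpha|<m}\|f_\alpha\|_{B^s_p(\partial\Omega)}+\|\cF\|_{V^{-m,a}_p(\Omega)}.
\]
\end{theorem}

\begin{proof}
By H\"older's inequality, $\cL$ maps $W^{m,a}_p(\Omega)$ boundedly into
$V^{-m,a}_p(\Omega)$. Given (\ref{data}), Theorem~\ref{iso} provides
$w\in V^{m,a}_p(\Omega)$ with $\cL w=\cF-\cL\cE\dot f$. By Proposition~\ref{ext},
$U=\cE\dot f+w$ is a solution and satisfies the estimate.

The difference of two solutions has zero traces by Lemma~\ref{normal}. It belongs
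to $V^{m,a}_p(\Omega)$ by Lemma~\ref{hardy}, and so it vanishes by Theorem~\ref{iso}.

The necessity of (\ref{data}), which is not part of Theorem~\ref{main}, follows
from two classical facts. First, $\Tr$ maps $W^{1,a}_p(\Omega)$ boundedly into
$B^s_p(\partial\Omega)$; this is proved in \cite{Us} for the half-space and is
invariant under bi-Lipschitz maps. Second, restrictions of functions in
$C_0^\infty(\RR^n)$ are dense in $W^{m,a}_p(\Omega)$, because
$\dist(\cdot,\partial\Omega)^{ap}$ is a Muckenhoupt $A_p$ weight \cite{Ch}. Hence
$(\Tr\partial^\alpha U)_{|\alpha|<m}\in\dot B^{m-1+s}_p(\partial\Omega)$ for every
$U\in W^{m,a}_p(\Omega)$.
\end{proof}

We end with two remarks on the threshold (\ref{small}). The first is that a
familiar example shows its order to be optimal for $a=0$, that is $s=1/p'$, as
$p\to1$. Let $\Omega\subset\RR^2$ be smooth except for one straight corner of opening
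$\pi/\lambda$, where $\lambda=1-3/p'$, and let $\cL=-\Delta$. Then $\Theta\leq C/p'$.
In polar coordinates at the corner put $U_0=\eta(r)r^{-\lambda}\sin\lambda\vartheta$,
with a cut-off function $\eta$. This function has zero trace and belongs to
$W^1_p(\Omega)\setminus W^1_2(\Omega)$, and $\Delta U_0$ is bounded. Subtracting the
solution $U_1\in\mathring W^1_2(\Omega)$ of $\Delta U_1=\Delta U_0$, we obtain a
nonzero solution of (\ref{DP}) with zero data.

The second remark is that commutator estimates do not by themselves give the
linear dependence on $p$. The commutator of the Hilbert transform with $\log|x|$
maps $\one_{(0,1)}$ to a function of size $\log^2x$ as $x\to0+$. Its norm in $L_p$
thus grows at least like $p^2$, which exceeds the bound of order $pp'$ quoted in
\cite[\S3.2]{MMS1}. Lemma~\ref{interior} yields the dependence on $p$ asserted in
that paper without using this bound.

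\end{document}
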